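\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rP}{\mathbb{P}}
\newcommand{\rE}{\mathbb{E}}
\DeclareMathOperator\var{var}

\begin{document}
\title[The variance of self-intersections by counting]{The variance of the self-intersections of random walks by counting pairs of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact formula for the variance of the number of self-intersections of a random walk. Dominated convergence in this formula gives a short proof of the asymptotics found by Deligiannidis and Utev for planar and Cauchy walks, with no Tauberian theorem and no error term in the local limit theorem.
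\end{abstract}
\maketitle

\section{Introduction}
Let $X_1,X_2,\dots$ be iid random variables in $\mathbb{Z}^d$, put $S_0=0$ and $S_n=X_1+\dots+X_n$, and count the self-intersections of this walk by
\[
V_n=\sum_{i,j=0}^n\mathbf{1}_{\{S_i=S_j\}}.
\]
Control of $\var(V_n)$ is a basic input to limit theorems for random walk in random scenery \cite{KS79,Bolt89}. We are concerned with the two critical cases in which $\rP(S_m=0)$ is of order $1/m$: centred planar walks with finite variance, and walks on $\mathbb{Z}$ attracted to the symmetric Cauchy law.

For the planar simple random walk the variance is $O(n^2)$ \cite[Prop.~6.4.1]{Law91}. Bolthausen \cite{Bolt89} and \v{C}ern\'y \cite{Cerny07} studied general planar walks through generating functions, and Deligiannidis and Utev \cite{DU11} found the exact asymptotics in both critical cases. The usual starting point is to sum the covariances of pairs of loops, which may be disjoint, nested or crossing. The nested pairs cause the difficulty, since they contribute a difference of two sums of order $n^2\log n$. In \cite{DU11} this is overcome by estimating generating functions at complex arguments and applying a Darboux--Wiener lemma. The later proof in \cite{DU15} treats the crossing pairs by Karamata's theorem, but keeps the complex method for the nested ones. P\`ene \cite{Pene13}, working with the finite-horizon Lorentz process, uses Riemann sums instead. She needs local limit theorems with error terms, which the hypotheses of \cite{DU11} do not supply.

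Here the cancellation is carried out exactly, before any estimate is made. Once the inner loop is erased from the outer one, a nested pair has the same probability as a disjoint pair, so the two kinds can be counted together. Subtracting the square of the mean then leaves the weight $\min\{ab,(n+1-a)(n+1-b)\}$ on loops of lengths $a$ and $b$. As this weight is at most $ab$, the crude estimate $\rP(S_m=0)\sim\mathrm{const}/m$ is enough to pass to the limit.

We have not found the resulting identity, Theorem~\ref{exact}, in the literature. The closest idea we know is the summation by parts used in \cite[Section~2.2]{DU15} to bound the nested terms from above. The other ingredients are borrowed. The Riemann sums follow \cite{Pene13}, the bound on crossing probabilities is of the kind used in \cite[Section~2.1]{DU15}, and the local limit argument is Gnedenko's \cite{GK54}. All are proved below.

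Section~\ref{results} contains the statements and Section~\ref{proofs} the proofs.

\section{Main results}\label{results}
Write $f(t)=\rE\,\re^{\ri\langle t,X_1\rangle}$ and $J=[-\pi,\pi)^d$. The walk is called {\sl strongly aperiodic} if the law of $X_1$ is not carried by a coset of a proper subgroup of $\mathbb{Z}^d$. The following is the main theorem of \cite{DU11}.

\begin{theorem}\label{main}
Suppose that the walk is strongly aperiodic.

(i) If $d=1$ and $f(t)=1-\gamma|t|+o(|t|)$ as $t\to0$, with $\gamma>0$, then
\[
\var(V_n)\sim4\Big(\frac1{12\gamma^2}+\frac1{\pi^2\gamma^2}\Big)n^2 .
\]

(ii) If $d=2$ and $f(t)=1-\frac12\langle\Sigma t,t\rangle+o(|t|^2)$ as $t\to0$, where the covariance matrix $\Sigma$ has determinant $|\Sigma|>0$, then
\[
\var(V_n)\sim4(2\pi)^{-2}|\Sigma|^{-1}(1+\kappa)n^2,
\]
where
\[
\kappa=\int_0^\infty\!\!\!\int_0^\infty\frac{\rd r\rd s}{(1+r)(1+s)\sqrt{(1+r+s)^2-4rs}}-\frac{\pi^2}6 .
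\]
\end{theorem}

We derive it from an identity that needs no hypothesis on the increments. Throughout, $N=n+1$, $x_+=\max\{x,0\}$, and
\[
p_a=\rP(S_a=0),\qquad q_{a,b,c}=\rP(S_{a+b}=0,\ S_{a+b+c}=S_a).
\]

\begin{theorem}\label{exact}
For every random walk on $\mathbb{Z}^d$,
\[
\tfrac14\var(V_n)=2C_n-D_n+R_n,
\]
where, with all indices running from $1$ to $N$,
\begin{align*}
C_n&=\sum_{a,b,c}(N-a-b-c)_+\,q_{a,b,c},\\
D_n&=\sum_{a,b}\min\{ab,(N-a)(N-b)\}\,p_ap_b,\\
R_n&=\sum_a(N-a)p_a+3\sum_{a,b}(N-a-b)_+\,p_ap_b .
\end{align*}
\end{theorem}

\section{Proofs of Theorems~\ref{main} and \ref{exact}}\label{proofs}
We begin with the identity. Call an interval $I=[i,j]$, with integers $0\le i<j\le n$, a {\sl loop} if $S_i=S_j$, and let $W$ be the number of loops. Then $V_n=N+2W$. There are $N-a$ intervals of length $a$, so $\rE W=\sum_a(N-a)p_a$. The second moment $\rE W^2$ is the sum, over ordered pairs $(I,I')$ of intervals, of the probability that both are loops. The pairs with $I=I'$ contribute $\rE W$, and the others are of two types.

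\subsubsection*{Crossing pairs}
These consist of $[i,j]$ and $[k,l]$, in either order, with $i<k<j<l$. If the three gaps between these times are $a,b,c$, then the probability is $q_{a,b,c}$ and there are $(N-a-b-c)_+$ choices of $i$. The total contribution is $2C_n$.

\subsubsection*{Non-crossing pairs}
In a remaining pair, either the interiors are disjoint or one interval strictly contains the other. In the first case let $a$ and $b$ be the lengths of $I$ and $I'$. In the second case do the same, but first erase the inner interval from the outer one. Either way, $I$ and $I'$ are both loops exactly when two disjoint sets of increments, of sizes $a\ge1$ and $b\ge1$, each sum to zero. This has probability $p_ap_b$.

Fix $a,b$ and put $m=(N-a-b)_+$, the number of intervals of length $a+b$. There are $m(b+1)$ pairs with $I\subset I'$ and $m(a+1)$ pairs with $I'\subset I$. There are $2\binom{m+1}{2}$ pairs with disjoint interiors: choose the order, and divide the $n-a-b$ unused steps among three gaps. The total is
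\[
m(b+1)+m(a+1)+m(m+1)=(N+3)(N-a-b)_+ .
\]

Adding the contributions and subtracting $(\rE W)^2$, we get
\[
\var(W)=2C_n+R_n-\sum_{a,b}\big[(N-a)(N-b)-N(N-a-b)_+\big]p_ap_b .
\]
Since $(N-a)(N-b)=ab+N(N-a-b)$, the bracket is equal to $\min\{ab,(N-a)(N-b)\}$. This proves Theorem~\ref{exact}.\qed

\subsection{A local limit lemma}
From now on we assume the hypotheses of Theorem~\ref{main}. Let $\psi(t)=\gamma|t|$ in case (i) and $\psi(t)=\frac12\langle\Sigma t,t\rangle$ in case (ii). In both cases $\psi$ is homogeneous of degree $d$, is positive away from $0$, and $f(t)=1-\psi(t)+o(|t|^d)$. For $u,v,w>0$ define
\[
\theta=\int_{\mathbb{R}^d}\re^{-\psi(t)}\frac{\rd t}{(2\pi)^d},\qquad
Q(u,v,w)=\iint_{\mathbb{R}^{2d}}\re^{-u\psi(x)-v\psi(x+y)-w\psi(y)}\frac{\rd x\rd y}{(2\pi)^{2d}} .
\]

\begin{lemma}\label{local}
There is a constant $K$ such that, for all $a,b,c\ge1$,
\begin{equation}\label{bounds}
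p_a\le K/a,\qquad q_{a,b,c}\le K^2(abc)^{-2/3}.
\end{equation}
Moreover, for fixed $u,v,w>0$, as $N\to\infty$,
\begin{equation}\label{limits}
Np_N\to\theta,\qquad N^2q_{\lceil Nu\rceil,\lceil Nv\rceil,\lceil Nw\rceil}\to Q(u,v,w).
\end{equation}
\end{lemma}

\begin{proof}
If $|f(t)|=1$, then $X_1$ lies almost surely in one coset of the subgroup $\{z\in\mathbb{Z}^d:\langle t,z\rangle\in2\pi\mathbb{Z}\}$. So strong aperiodicity gives $|f|<1$ on $\overline J\setminus\{0\}$. Near $0$ we have $|f|\le1-\psi/2$. By compactness there is $\delta>0$ with $|f(t)|\le\re^{-\delta|t|^d}$ on $J$. Put $f_N(t)=f(N^{-1/d}t)$ and $J_N=N^{1/d}J$. Then $N(1-f_N(t))\to\psi(t)$, so for $u>0$
\begin{equation}\label{cf}
f_N(t)^{\lceil Nu\rceil}\to\re^{-u\psi(t)}\ \text{ on }\mathbb{R}^d,\qquad
|f_N(t)|^{\lceil Nu\rceil}\le\re^{-\delta u|t|^d}\ \text{ on }J_N .
\end{equation}
Fourier inversion and a change of scale give
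\begin{align*}
N\,\rP(S_N=z)&=(2\pi)^{-d}\int_{J_N}f_N(t)^N\re^{-\ri N^{-1/d}\langle t,z\rangle}\rd t,\\
N^2q_{a,b,c}&=(2\pi)^{-2d}\iint_{J_N^2}f_N(x)^af_N(x+y)^bf_N(y)^c\rd x\rd y .
\end{align*}
Both limits in \eqref{limits} follow from \eqref{cf} by dominated convergence; to dominate the middle factor in the second integral, use $|f_N|\le1$.

The first formula also shows that $\rP(S_N=z)\le K/N$ for all $N\ge1$ and all $z$, with $K=(2\pi)^{-d}\int\re^{-\delta|t|^d}\rd t$. Finally, in
\[
q_{a,b,c}=\sum_z\rP(S_a=z)\,\rP(S_b=-z)\,\rP(S_c=z)
\]
we may bound any two factors in this way and sum the third. Hence $q_{a,b,c}$ is at most each of $K^2/(ab)$, $K^2/(bc)$ and $K^2/(ca)$, and so at most their geometric mean.
\end{proof}

\subsection{Passing to the limit}
By \eqref{bounds}, $R_n=O(n\log^2n)$. We write the other two sums as integrals of step functions, with $a=\lceil Nu\rceil$, $b=\lceil Nv\rceil$ and $c=\lceil Nw\rceil$:
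\begin{align*}
\frac{D_n}{N^2}&=\int_{(0,1)^2}(ap_a)(bp_b)\min\Big\{1,\frac{(N-a)(N-b)}{ab}\Big\}\rd u\rd v,\\
\frac{C_n}{N^2}&=\int_{(0,1)^3}\Big(1-\frac{a+b+c}N\Big)_+N^2q_{a,b,c}\rd u\rd v\rd w .
\end{align*}
By \eqref{bounds} the integrands are at most $K^2$ and $K^2(uvw)^{-2/3}$ respectively, and these are integrable. So \eqref{limits} and dominated convergence give
\begin{align*}
\frac{D_n}{N^2}&\to\theta^2\int_{(0,1)^2}\min\Big\{1,\frac{(1-u)(1-v)}{uv}\Big\}\rd u\rd v,\\
\frac{C_n}{N^2}&\to\int_{(0,\infty)^3}(1-u-v-w)_+\,Q(u,v,w)\rd u\rd v\rd w<\infty .
\end{align*}

In the first limit, split the integral over $v$ at $1-u$. We obtain
\begin{equation}\label{zeta}
\theta^2\int_0^1\Big(\frac1u-1\Big)\log\frac1{1-u}\rd u=\theta^2\Big(\frac{\pi^2}6-1\Big),
\end{equation}
since $\int_0^1u^{-1}\log\frac1{1-u}\rd u=\sum_{k\ge1}k^{-2}=\pi^2/6$.

For the second limit, note that $Q$ is homogeneous of degree $-2$. Therefore the measure $Q\rd u\rd v\rd w$ gives the simplex $\{u+v+w\le s\}$ mass $Ms$, for a constant $M$. It follows that $(1-u-v-w)_+$ has integral $M/2$ for this measure, and that $\re^{-u-v-w}$ has integral $M$. Computing the latter integral by Tonelli's theorem, we find
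\begin{equation}\label{M}
M=(2\pi)^{-2d}\iint_{\mathbb{R}^{2d}}\frac{\rd x\rd y}{(1+\psi(x))(1+\psi(y))(1+\psi(x+y))} .
\end{equation}
Theorem~\ref{exact} now yields, in both dimensions,
\begin{equation}\label{final}
\lim_{n\to\infty}\frac{\var(V_n)}{n^2}=4\Big[M+\theta^2\Big(1-\frac{\pi^2}6\Big)\Big].
\end{equation}
It remains to evaluate $\theta$ and $M$.

\subsection{Proof of Theorem~\ref{main}(i)}
Here $\theta=1/(\pi\gamma)$. Almost everywhere, exactly two of the numbers $x$, $y$, $-x-y$ have the same sign. The choice of this pair and of its sign divides the plane into six sectors. In each sector take as coordinates $r,s$ the values of $\psi$ at the pair. The value of $\psi$ at the third number is then $r+s$, and $\rd x\rd y=\gamma^{-2}\rd r\rd s$. Now
\begin{equation}\label{sector}
\int_0^\infty\!\!\!\int_0^\infty\frac{\rd r\rd s}{(1+r)(1+s)(1+r+s)}=\int_0^\infty\frac{\log(1+r)}{r(1+r)}\rd r=\frac{\pi^2}6,
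\end{equation}
because the substitution $u=r/(1+r)$ gives the integral used for \eqref{zeta}. Hence $M=6(2\pi\gamma)^{-2}\pi^2/6=1/(4\gamma^2)$, and the limit in \eqref{final} is
\[
4\Big(\frac1{4\gamma^2}+\frac1{\pi^2\gamma^2}-\frac1{6\gamma^2}\Big)=4\Big(\frac1{12\gamma^2}+\frac1{\pi^2\gamma^2}\Big),
\]
as required.\qed

\subsection{Proof of Theorem~\ref{main}(ii)}
Here $\theta=(2\pi)^{-1}|\Sigma|^{-1/2}$. In \eqref{M} substitute
\[
\Sigma^{1/2}x=\sqrt{2r}\,(\cos\alpha,\sin\alpha),\qquad\Sigma^{1/2}y=\sqrt{2s}\,(\cos\beta,\sin\beta).
\]
Then $\rd x\rd y=|\Sigma|^{-1}\rd r\rd s\rd\alpha\rd\beta$, while $\psi(x)=r$, $\psi(y)=s$ and $\psi(x+y)=r+s+2\sqrt{rs}\cos(\alpha-\beta)$. The angular integral is
\[
\int_0^{2\pi}\!\!\!\int_0^{2\pi}\frac{\rd\alpha\rd\beta}{1+r+s+2\sqrt{rs}\cos(\alpha-\beta)}=\frac{(2\pi)^2}{\sqrt{(1+r+s)^2-4rs}} .
\]
Thus $M=\theta^2(\kappa+\pi^2/6)$, and the limit in \eqref{final} is
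\[
4\theta^2(1+\kappa)=4(2\pi)^{-2}|\Sigma|^{-1}(1+\kappa).
\]
Comparison with \eqref{sector} shows that $\kappa\ge0$, so this limit is positive and the proof is complete.\qed

\end{document}
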